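\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern,microtype}
\usepackage[small]{titlesec}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Umin}{\mathcal{U}_{\min}}
\newcommand{\Atk}{\mathrm{Atkinson}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Stable Matching by Swapping Partners:\\
{\large an Elementary Proof of the Transport Theorem for Aligned Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
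Echenique, Root, and Sandomirskiy showed that, when preferences are aligned, one family of optimal transport problems produces approximately stable, welfare-maximizing, and approximately egalitarian matchings. Their proof of stability rests on the cyclical monotonicity of optimal plans for measurable costs, which they import from work based on Kellerer's duality theorem. We give a self-contained proof of the full theorem, with the same constants, in under a page. Two couples are drawn at random and exchange partners if they contain a pair that blocks by a wide margin. At an optimum, this must happen with probability zero. The argument uses no duality, topology, or limiting procedure, and it also applies to multi-sided markets and to approximate optimizers.
\end{abstract}

\section{Introduction}

Stability is a condition on pairs of agents, while a planner's objective is an average over the whole market. \cite*{ERS}, henceforth ERS, connect the two in markets where both partners in a couple $(x,y)$ receive the same utility $U(x,y)$. Their planner maximizes the average of $\exp(\alpha U)/\alpha$. Their main theorem says that the outcome is nearly stable for large positive $\alpha$, utilitarian in the limiting case $\alpha=0$, and nearly egalitarian for large negative $\alpha$. The populations are arbitrary distributions on Polish spaces, and $U$ is only required to be bounded and measurable.

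The difficulty lies in the claim about stability. ERS deduce it from a theorem of \cite*{BGMS}: an optimal transport plan for a Borel cost is concentrated on a cyclically monotone set. The deduction is short, but the cited theorem is not elementary. Its proof starts from the duality theorem of \cite{Kellerer}, derives a dichotomy for Borel subsets of product spaces, and then builds a symmetrized measure along which mass can be rerouted.

We show that this machinery can be dropped (Theorem~\ref{th_main}). Stability, as ERS define it, is a statement about two couples drawn independently from the matching. We use the same two draws to build a competing matching. If they contain a pair that blocks by more than $(\ln 2)/\alpha$, they exchange partners, and otherwise they stay as they are. Every exchange strictly benefits the planner, so an optimal matching admits almost none. Appendix~\ref{app_main} contains the complete proof, which uses only basic properties of expectation.

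The simplification loses no generality. The same argument covers the other objectives considered by ERS, and it removes their continuity assumption for markets with more than two sides (Theorem~\ref{th_general}). It also bounds the frequency of blocking pairs in a matching that is only close to optimal (Proposition~\ref{prop_approx}).

\paragraph{Related literature.}
Theorem~\ref{th_main} is due to ERS, and our contribution is the proof of its first part. We keep their observation that the larger of two terms is at least half of their sum, which is the source of the constant $\ln 2$. Our proof of the egalitarian part is their argument, condensed into one use of Markov's inequality.

Improving a plan by exchanging partners is a classical idea in optimal transport; see the survey by \cite*{DKW}. \cite{GM} carry out the exchange on small neighborhoods when the cost is continuous. For the quadratic cost, an almost-everywhere form of two-point monotonicity appears in \cite{CM}. The closest argument to ours is the last step of the proof of Theorem~1.a in \cite{BGMS}, which reroutes mass on a set of improving tuples. There, Kellerer's theorem supplies a measure that charges this set. Our exchange is a probabilistic form of that step for two couples. What we add is that, for the theorem of ERS, the product measure already serves, and no symmetrization is needed. \cite*{ELN} recently gave another route to cyclical monotonicity for measurable costs, based on local perturbations and a Lebesgue differentiation theorem. Our proof needs neither localization nor differentiation.

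The view of stability as an extreme objective has other precedents. \cite*{HJW} obtain stable matchings of Poisson points as a limiting case of matchings that optimize a power of distance. In finite markets with aligned preferences, \cite*{GGH} show that the stable matching maximizes utilities lexicographically from the top. \cite{FG} survey optimal transport in economics, including its use for aligned markets.

\section{Motivation}\label{sec_motivation}

Consider two agents on each side, with
\[
U(x_1,y_1)=U(x_2,y_2)=0,\qquad U(x_1,y_2)=s>0,\qquad U(x_2,y_1)=-M<0.
\]
The matching that pairs $x_i$ with $y_i$ is blocked by $(x_1,y_2)$, each of whom would gain $s$. A planner with $\alpha>0$ is willing to keep this matching exactly when
\[
e^{\alpha s}+e^{-\alpha M}\leq 2.
\]
If $s>(\ln 2)/\alpha$, the blocking pair alone is worth more to the planner than both original couples. The planner then swaps partners, however badly the remaining pair fares. If $s<(\ln 2)/\alpha$ and $M$ is large, the planner keeps the blocked matching. So the threshold $(\ln 2)/\alpha$ cannot be lowered.

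With a continuum of types, a single swap moves no mass. For continuous $U$, one can swap small neighborhoods of the two couples. For measurable $U$, nearby couples need not block at all. Nor can one simply carry out every profitable swap, since a couple may be involved in many of them.

Random meetings solve both problems. Imagine that each couple meets exactly one other couple, chosen at random, and that swaps take place only within meetings. No couple is used twice, and nobody enters or leaves the market. If blocking has positive probability, a positive mass of couples is rematched. The proof formalizes this picture with just two independent draws.

\section{Stability and inequality}\label{sec_model}

We work in the model of ERS. The two sides of the market are probability spaces $(X,\mu)$ and $(Y,\nu)$ of \textbf{types}. ERS take them to be Polish, but we will not need a topology. Preferences are \textbf{aligned}: both members of a couple $(x,y)$ receive \textbf{utility} $U(x,y)$, where $U\colon X\times Y\to\R$ is bounded and measurable. A \textbf{matching} is a probability measure on $X\times Y$ with marginals $\mu$ and $\nu$. We write $\Pi(\mu,\nu)$ for the set of matchings.

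\paragraph{Stability and fairness.}
A matching $\pi$ is $\varepsilon$-\textbf{stable} if two couples $(x_1,y_1)$ and $(x_2,y_2)$, drawn independently from $\pi$, almost surely satisfy
\begin{equation}\label{eq_stable}
U(x_1,y_2)\leq\max\{U(x_1,y_1),\,U(x_2,y_2)\}+\varepsilon.
\end{equation}
When this inequality fails, $x_1$ and $y_2$ would each gain more than $\varepsilon$ by leaving their partners for one another.

Let $\Umin(\pi)$ be the essential infimum of $U$ under $\pi$, and let $\Umin^*$ be the supremum of $\Umin(\pi)$ over all matchings.\footnote{For continuous $U$ on compact spaces, $\Umin(\pi)$ is the minimum of $U$ on the support of $\pi$.} A matching $\pi$ is $\varepsilon$-\textbf{egalitarian} if
\begin{equation}\label{eq_egalitarian}
\pi\big(\{U<\Umin^*-\varepsilon\}\big)\leq\varepsilon.
\end{equation}
Thus all but an $\varepsilon$-fraction of couples come within $\varepsilon$ of the best utility level that can be guaranteed to everyone.

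\subsection{Stability, inequality, and partner swaps}

The planner evaluates matchings by a version of the inequality index of \cite{Atkinson}:
\[
\Atk_\alpha(\pi)=\int\frac{1-e^{\alpha U}}{\alpha}\diff\pi\quad\text{for }\alpha\neq0,
\qquad
\Atk_0(\pi)=-\int U\diff\pi.
\]
Minimizing this index over $\Pi(\mu,\nu)$ is an optimal transport problem. The following is Theorem~1 of ERS.

\begin{theorem}\label{th_main}
Every matching $\pi^*$ that minimizes $\Atk_\alpha$ is
\begin{enumerate}
\item $\varepsilon$-stable with $\varepsilon=\frac{\ln 2}{\alpha}$, when $\alpha>0$;
\item a maximizer of utilitarian welfare $\int U\diff\pi$, when $\alpha=0$;
\item $\varepsilon$-egalitarian with $\varepsilon=\frac{\max\{1,\,\ln|\alpha|\}}{|\alpha|}$, when $\alpha<0$.
\end{enumerate}
\end{theorem}

We prove the theorem in Appendix~\ref{app_main}. Part~1 compares $\pi^*$ with the matching produced by the random meetings of Section~\ref{sec_motivation}. Part~3 compares it with matchings that nearly attain $\Umin^*$.

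When $U$ is discontinuous, a minimizer may fail to exist. The proof remains informative in that case, because it computes how much the planner gains from swapping.

\begin{proposition}\label{prop_approx}
Let $\alpha>0$ and $U\geq0$, and suppose that $\Atk_\alpha(\pi)$ is within $\eta$ of its infimum over all matchings. For every $\delta>0$, two independent draws from $\pi$ violate~\eqref{eq_stable} for $\varepsilon=\frac{\ln 2}{\alpha}+\delta$ with probability at most $\eta/\delta$.
\end{proposition}

\subsection{Other objectives and multi-sided matching}

ERS also allow a more general function $h$ in place of the exponential, and they treat markets with $k\geq2$ sides. One statement covers both extensions.

Let $(X_1,\mu_1),\ldots,(X_k,\mu_k)$ be probability spaces. A matching is now a probability measure on $X_1\times\cdots\times X_k$ with marginals $\mu_1,\ldots,\mu_k$. The utility $U$ is a measurable function on this product with values in an open interval $I\subset\R$, possibly unbounded. A matching is $\varepsilon$-\textbf{stable} if $k$ tuples $x^1,\ldots,x^k$, drawn independently from it, almost surely satisfy
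\begin{equation}\label{eq_stable_k}
U(x^1_1,x^2_2,\ldots,x^k_k)\leq\max_{j}U(x^j)+\varepsilon.
\end{equation}
The notion of an $\varepsilon$-egalitarian matching is still given by~\eqref{eq_egalitarian}.

\begin{theorem}\label{th_general}
Let $h\colon I\to\R$ be differentiable, and let $\pi^*$ maximize $\int h(U)\diff\pi$ over all matchings.
\begin{enumerate}
\item Suppose that $h>0$, that $h'/h\geq\alpha$ for some $\alpha>0$, and that the maximum is finite. Then $\pi^*$ is $\varepsilon$-stable with $\varepsilon=\frac{\ln k}{\alpha}$. Moreover, \eqref{eq_stable_k} holds almost surely for any random tuples $x^1,\ldots,x^k$ that each have distribution $\pi^*$, whether or not they are independent.
\item Suppose that $h<0$ and that $h'/h\leq\alpha$ for some $\alpha<0$. Then $\pi^*$ is $\varepsilon$-egalitarian with $\varepsilon=\frac{\max\{1,\,\ln|\alpha|\}}{|\alpha|}$.
\end{enumerate}
\end{theorem}

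For $k=2$, this recovers Theorems~4 and~5 of ERS.\footnote{The result cited in their proof of Theorem~4 also requires a finite optimal value. For exponential $h$, finiteness is automatic when $U$ is bounded from above.} For exponential $h$, it gives the first two assertions of their Theorem~7, which they prove for bounded continuous $U$ using a multi-marginal monotonicity result of \cite{KP}. The proof, in Appendix~\ref{app_general}, replaces the swap of two couples with a rotation of $k$ tuples.

\subsection{Discussion}

The proof of ERS passes through a statement stronger than Theorem~\ref{th_main}: on Polish spaces, there is a Borel set $\Gamma$ with $\pi^*(\Gamma)=1$ such that~\eqref{eq_stable} holds for \emph{every} two couples in $\Gamma$. The theorem does not assert this, and our argument bypasses it. For continuous $U$ there is no difference. The violating pairs of couples form an open null set, so one can take $\Gamma$ to be the support of $\pi^*$.

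For measurable $U$, the stronger statement contains a substantial piece of measure theory. To see this, let $A\subset X\times Y$ be a Borel set that is null under every matching, and take $U=\one_A$ and $\alpha=1$. Every matching is then optimal, including $\mu\times\nu$. Take the corresponding $\Gamma$ and remove $A$ from it. Since $\ln2<1$, inequality~\eqref{eq_stable} gives $(x_1,y_2)\notin A$ for any two couples in $\Gamma$. By Fubini's theorem, the projections of $\Gamma$ contain sets $X_0$ and $Y_0$ of full measure. Hence a Borel set either is charged by some matching or misses a product $X_0\times Y_0$ of sets of full measure. This is the two-marginal case of the dichotomy that \cite{BGMS} derive from Kellerer's theorem. Any proof that produces $\Gamma$ therefore establishes this dichotomy as well, whereas Theorem~\ref{th_main} does not need it.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{th_main}}\label{app_main}

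\noindent\textit{Part 1.}
Put $w=e^{\alpha U}$. Since $\alpha>0$, the matching $\pi^*$ maximizes $\int w\diff\pi$. Draw $(x_1,y_1)$ and $(x_2,y_2)$ independently from $\pi^*$, and let $B$ be the event that~\eqref{eq_stable} fails for $\varepsilon=(\ln2)/\alpha$. On $B$,
\begin{equation}\label{eq_gain}
w(x_1,y_2)>2\max\{w(x_1,y_1),\,w(x_2,y_2)\}\geq w(x_1,y_1)+w(x_2,y_2).
\end{equation}
Swap partners on $B$: set $(y_1',y_2')=(y_2,y_1)$ on $B$ and $(y_1',y_2')=(y_1,y_2)$ otherwise. Let $\pi'$ be the average of the distributions of $(x_1,y_1')$ and $(x_2,y_2')$. Its first marginal is $\mu$. Its second marginal is $\nu$, because $\one_A(y_1')+\one_A(y_2')=\one_A(y_1)+\one_A(y_2)$ for every $A\subset Y$. So $\pi'$ is a matching, and
\begin{equation}\label{eq_swap}
\int w\diff\pi'-\int w\diff\pi^*
=\tfrac12\,\E\Big[\one_B\cdot\big(w(x_1,y_2)+w(x_2,y_1)-w(x_1,y_1)-w(x_2,y_2)\big)\Big].
\end{equation}
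The left-hand side is at most zero by optimality. The integrand on the right is strictly positive on $B$, by~\eqref{eq_gain} and $w>0$. Hence $\P(B)=0$.

\medskip
\noindent\textit{Part 2.}
This is the definition of $\Atk_0$.

\medskip
\noindent\textit{Part 3.}
Put $a=|\alpha|$. Now $\pi^*$ minimizes $\int e^{-aU}\diff\pi$, so every matching $\pi$ satisfies
\[
\int e^{-aU}\diff\pi^*\leq\int e^{-aU}\diff\pi\leq e^{-a\,\Umin(\pi)}.
\]
Taking the infimum over $\pi$ gives $\int e^{-aU}\diff\pi^*\leq e^{-a\,\Umin^*}$. By Markov's inequality,
\[
\pi^*\big(\{U<\Umin^*-\varepsilon\}\big)\leq e^{a(\Umin^*-\varepsilon)}\int e^{-aU}\diff\pi^*\leq e^{-a\varepsilon}\leq\frac1a\leq\varepsilon,
\]
where the last two steps use $a\varepsilon\geq\ln a$ and $a\varepsilon\geq1$.\qed

\subsection{Proof of Proposition~\ref{prop_approx}}

Identity~\eqref{eq_swap} holds for any matching and any event. Apply it to $\pi$ and to the event $B$ that~\eqref{eq_stable} fails for $\varepsilon=(\ln2)/\alpha+\delta$. The left-hand side is at most $\alpha\eta$. Let $u=\max\{U(x_1,y_1),U(x_2,y_2)\}\geq0$. On $B$, the integrand exceeds $2e^{\alpha u}(e^{\alpha\delta}-1)\geq2\alpha\delta$. Thus $\alpha\delta\,\P(B)\leq\alpha\eta$.\qed

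\subsection{Proof of Theorem~\ref{th_general}}\label{app_general}

\noindent\textit{Part 1.}
Put $w=h(U)>0$. Let $x^1,\ldots,x^k$ each have distribution $\pi^*$, and let $B$ be the event that~\eqref{eq_stable_k} fails for $\varepsilon=(\ln k)/\alpha$. Since $(\ln h)'\geq\alpha$, we have $h(t)\geq e^{\alpha(t-s)}h(s)$ for $t\geq s$. Therefore, on $B$,
\[
w(x_1^1,\ldots,x_k^k)>k\max_j w(x^j)\geq\sum_j w(x^j).
\]
On $B$, set $z^j=(x_1^{j},x_2^{j+1},\ldots,x_k^{j+k-1})$ for $j=1,\ldots,k$, with superscripts taken modulo $k$. Off $B$, set $z^j=x^j$. For each side $i$, the list $z_i^1,\ldots,z_i^k$ is a permutation of $x_i^1,\ldots,x_i^k$. So the average $\pi'$ of the distributions of $z^1,\ldots,z^k$ is a matching. By optimality, $\int w\diff\pi'\leq\int w\diff\pi^*<\infty$, and hence
\[
0\geq\int w\diff\pi'-\int w\diff\pi^*=\frac1k\,\E\Big[\one_B\cdot\Big(\sum_jw(z^j)-\sum_jw(x^j)\Big)\Big].
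\]
On $B$ we have $z^1=(x_1^1,\ldots,x_k^k)$, so the integrand is strictly positive there. Thus $\P(B)=0$.

\medskip
\noindent\textit{Part 2.}
Put $a=|\alpha|$ and $g=-h>0$. Then $(\ln g)'\leq-a$, and $\pi^*$ minimizes $\int g(U)\diff\pi$. If $\Umin^*=-\infty$, there is nothing to prove. Otherwise, fix a real number $m<\Umin^*$ and a matching $\pi$ under which $U\geq m$ almost surely. Let $p=\pi^*(\{U<m-\varepsilon\})$. If $p>0$, then $m-\varepsilon$ and $m$ lie between values of $U$ and so belong to $I$. In that case,
\[
p\,e^{a\varepsilon}g(m)\leq p\,g(m-\varepsilon)\leq\int g(U)\diff\pi^*\leq\int g(U)\diff\pi\leq g(m).
\]
Thus $p\leq e^{-a\varepsilon}\leq1/a\leq\varepsilon$, a bound that also holds if $p=0$. Letting $m$ increase to $\Umin^*$ gives~\eqref{eq_egalitarian}.\qed

\end{document}
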